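\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cS}{\mathcal S}
\newcommand{\Ent}{\mathbb H}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}

\title{Rich ergodicity, cost, and dense orbits of subequivalence relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An ergodic measure-preserving countable equivalence relation is richly ergodic if its generic subrelation is ergodic. Dai proved that treeable relations have this property. We prove it for all relations of infinite cost, all relations of cost greater than one that are not strongly ergodic, and all essential free products. The conditions on cost are sharp: we construct a finitely presented group with positive first $\ell^2$-Betti number whose Bernoulli shift is not even approximable. We also show that a relation is richly ergodic exactly when its full group has a dense orbit in its space of subrelations. Finally, we answer both questions left open by Dai.
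\end{abstract}

\maketitle

\section{Introduction}

All equivalence relations are countable, Borel and measure-preserving, on standard nonatomic probability spaces. Null sets are ignored. Kechris \cite{K} introduced a Polish topology on the set $\cS(E)$ of subrelations of a relation $E$. An ergodic relation $E$ is \emph{richly ergodic} if the ergodic subrelations are dense in $\cS(E)$. Kechris asked which relations have this property \cite[Problem 11.1]{K}.

\subsection*{Previous results}
An exhaustion $E_n\uparrow E$ is \emph{strongly increasing} if for each $n$ there is an ergodic $T$ in the full group $[E]$ whose orbit relation is in free product position with $E_n$. Following Gaboriau and Tucker-Drob \cite{GTD}, $E$ is \emph{non-approximable} if for every exhaustion $E_n\uparrow E$ there are $n$ and a non-null set $B$ with $E_n|B=E|B$. Kechris \cite[Propositions 11.3 and 11.4]{K} proved, for ergodic $E$, that
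\begin{equation}\label{eq:K}
\text{strongly increasing exhaustion}\ \Longrightarrow\ \text{richly ergodic}\ \Longrightarrow\ \text{approximable}.
\end{equation}
He proved rich ergodicity for ergodic hyperfinite relations, for free mixing actions of infinite free products of groups, and for increasing unions of richly ergodic relations; see \cite[\S1--2]{D}. The best previous result that we know is the theorem of Dai \cite{D}: \emph{every ergodic treeable relation is richly ergodic}. Dai asked whether either converse in \eqref{eq:K} fails for non-hyperfinite relations \cite[Questions 5.5 and 5.6]{D}.

Separately, Le Ma\^itre \cite{LM} showed that $[E]$ has a dense orbit in $\cS(E)$ when $E$ is ergodic and hyperfinite. He left open the existence of dense orbits for other relations, a question that goes back to Kechris.

\subsection*{New results}
Write $C(E)$ for the cost of $E$. As in \cite{AG}, a finite or countable free product decomposition $E=\mathop{*}_iE_i$ of an ergodic relation is \emph{essential} if there is no index $i$ and non-null $B$ with $E_i|B=E|B$.

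\begin{mainthm}\label{A}
An ergodic relation $E$ is richly ergodic in each of the following cases:
\begin{enumerate}
\item[(a)] $C(E)=\infty$;
\item[(b)] $C(E)>1$ and $E$ is not strongly ergodic;
\item[(c)] $E$ has an essential free product decomposition.
\end{enumerate}
In each case, unless $E$ is hyperfinite, it has a strongly increasing exhaustion.
\end{mainthm}

A treeing is a countable disjoint union of matchings, so Dai's theorem is the case of (c) in which all factors have finite classes. In (c) the factors are arbitrary, and in (a) and (b) no splitting is assumed.

The second theorem characterizes rich ergodicity. It shows that Kechris's two problems are equivalent.

\begin{mainthm}\label{B}
For an ergodic relation $E$ and a non-null set $Y$, the following are equivalent:
\begin{enumerate}
\item[(i)] $E$ is richly ergodic;
\item[(ii)] the conjugation action of $[E]$ on $\cS(E)$ has a dense orbit;
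\item[(iii)] $E|Y$ is richly ergodic.
\end{enumerate}
\end{mainthm}

In particular, dense orbits exist for every relation in Theorem~\ref{A}.

The last two theorems show that (b) needs both of its hypotheses, and answer Dai's questions.

\begin{mainthm}\label{C}
There is a finitely presented group $\Gamma$ with $\beta_1^{(2)}(\Gamma)\ge1$ whose Bernoulli shift on $\{0,1\}^\Gamma$ is non-approximable. Consequently, for every $c\in(1,\infty)$ there is a strongly ergodic relation of cost $c$ that is not richly ergodic.
\end{mainthm}

\begin{mainthm}\label{D}
There are non-hyperfinite ergodic relations of each of the following kinds:
\begin{enumerate}
\item[(1)] approximable, not strongly ergodic, of cost $1$, and not richly ergodic;
\item[(2)] richly ergodic, with no strongly increasing exhaustion.
\end{enumerate}
\end{mainthm}

The Bernoulli shift of $\F_2\times\Z$ is strongly ergodic, has cost $1$, and is not richly ergodic \cite{GTD,D}. Thus knowing the cost of $E$, and whether $E$ is strongly ergodic, forces rich ergodicity \emph{exactly} in cases (a) and (b).

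\section{Preliminaries}

Let $E$ be an ergodic relation on $(X,\mu)$. Restrictions carry the normalized measure. We write $[[E]]$ for the set of partial isomorphisms with graph in $E$, and $\Delta$ for the equality relation. A countable family $\Phi$ in $[[E]]$ generates a relation $E_\Phi$ and has cost $C(\Phi)=\sum_{\varphi\in\Phi}\mu(\dom\varphi)$. For $F\in\cS(E)$, let $P_F$ be the conditional expectation onto the $F$-invariant sets.

For Borel $K\subseteq E$ put $M(K)=\int|K_x|\,d\mu(x)$. Then $F_n\to F$ in $\cS(E)$ if and only if
\[
M((F_n\triangle F)\cap K)\to0\quad\text{whenever }M(K)<\infty;
\]
see \cite[\S4.4]{K} and \cite[\S2]{LM}. For such a $K$, the set of pairs in $K$ with an endpoint in $A$ has measure tending to $0$ as $\mu(A)\to0$. If $F_n\to F$ and $A_n$ is $F_n$-invariant, then $(A_n)$ is asymptotically invariant for $F$.

Let $\rho:X\to Y\subseteq X$ be Borel with $\rho(x)\,E\,x$. For $F\in\cS(E|Y)$ put
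\[
\rho^*F=\{(x,x'):\rho(x)\,F\,\rho(x')\}\in\cS(E).
\]
The $\rho^*F$-invariant sets are the preimages of the $F$-invariant sets, so $\rho^*$ preserves ergodicity. It is continuous, because $\rho\times\rho$ sends $M|K$ to a finite measure absolutely continuous with respect to $M$. We call $\rho$ a \emph{retraction} if it is the identity on $Y$. The maps $g^*$, for $g\in[E]$, give the conjugation action.

Subrelations form a \emph{free product} if there is no alternating cycle. This means a closed sequence of points in which consecutive points are distinct and consecutive steps are taken in different factors. For two factors we write $F\perp F'$.

We use the following standard facts. For the first two see \cite{KM,Kglobal}.
\begin{enumerate}
\item[(S1)] If $F$ is ergodic, then $[F]$ acts transitively on sets of a given measure, and $[F|Y]$ contains an ergodic element for every non-null $Y$.
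\item[(S2)] If $F$ is aperiodic, then for every $m$ it has a subrelation whose classes all have size $m$. For every $t\in[0,1]$ there is a set $W$ with $P_F1_W=t$.
\item[(S3)] If $E$ is not strongly ergodic, there is an exhaustion $R_n\uparrow E$ in which each $R_n$ has a nonatomic algebra of invariant sets (Jones--Schmidt \cite{JS}; see \cite[\S3]{GTD}).
\item[(S4)] If $F_n\to F$, then after passing to a subsequence, $F\cap\bigcap_{m\ge n}F_m\uparrow F$. This follows from the Borel--Cantelli lemma.
\item[(S5)] (Gaboriau \cite{G00,G02}.) We have $C(E|Y)-1=(C(E)-1)/\mu(Y)$. Restrictions of treeable relations are treeable, and an ergodic treeable relation of cost $1$ is hyperfinite. A free action of an infinite group $\Gamma$ has cost at least $1+\beta^{(2)}_1(\Gamma)$.
\item[(S6)] (Hjorth \cite{H}.) An ergodic treeable relation of integer cost $n$ is generated by a free action of $\F_n$.
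\item[(S7)] (Gaboriau--Tucker-Drob \cite[Theorem 1.1]{GTD}.) A free action of $\F_r\times\Z$, $2\le r<\infty$, is non-approximable if $\F_r$ acts strongly ergodically and $\Z$ acts ergodically. This applies to Bernoulli shifts.
\end{enumerate}

\section{Relative cost: proof of Theorem \ref{A}}

For $F\in\cS(E)$, the \emph{relative cost} is
\[
C(E/F)=\inf\{C(\Phi):F\vee E_\Phi=E\}.
\]
Clearly $C(E)\le C(F)+C(E/F)$. All three cases of Theorem~\ref{A} come from the following criterion.

\begin{proposition}\label{criterion}
Suppose that $F_n\to E$, where each $F_n$ is aperiodic and $C(E/F_n)>0$. Then $E$ has a strongly increasing exhaustion and is richly ergodic.
\end{proposition}

Let $\Phi/F$ be the multigraph whose vertices are the $F$-classes, with one edge from $[x]_F$ to $[\varphi x]_F$ for each $\varphi\in\Phi$ and $x\in\dom\varphi$. We say that $\Phi$ is \emph{free over $F$} if $\Phi/F$ is a forest. Loops and multiple edges count as cycles.

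\begin{lemma}\label{forest}
$\Phi$ is free over $F$ if and only if $\Phi$ is a treeing and $F\perp E_\Phi$.
\end{lemma}

\begin{proof}
Suppose $\Phi/F$ is a forest. A cycle of $\Phi$ would project to a closed walk with distinct edges, so $\Phi$ is a treeing. Given an alternating cycle for $F$ and $E_\Phi$, replace each $E_\Phi$-step by a geodesic and project to $\Phi/F$. Two consecutive edges of this closed walk can coincide only across a nontrivial $F$-step, and that edge would then be a loop. So the walk does not backtrack, which is impossible in a forest.

Conversely, suppose $\Phi$ is a treeing. A cycle of $\Phi/F$ lifts to a cyclic sequence of distinct $\Phi$-edges joined by $F$-steps, which cannot all be trivial. The $\Phi$-paths between successive nontrivial $F$-steps have distinct endpoints. This gives an alternating cycle.
\end{proof}

The next lemma is a relative form of the cycle-deletion argument familiar from the theory of cost; compare \cite[\S28]{KM}.

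\begin{lemma}\label{deletion}
If $C(E/F)>0$, then some $\varphi\in[[E]]$ with non-null domain is free over $F$.
\end{lemma}

\begin{proof}
Let $g_1,g_2,\ldots\in[E]$ generate $E$, and put $F_k=F\vee E_{\{g_1,\dots,g_k\}}$. Then $C(E/F)\le\sum_{k\ge1} C(F_k/F_{k-1})$, so some term is positive. A map that is free over $F_{k-1}$ is free over $F$. We may therefore assume that $E=F\vee E_g$ for a single $g\in[E]$.

Call $D\subseteq X$ \emph{spanning} if $F\vee E_{g|D}=E$. Starting with $D_0=X$, choose a spanning set $D_{n+1}\subseteq D_n$ whose measure is within $2^{-n}$ of the infimum over all spanning subsets of $D_n$. The set $D=\bigcap_nD_n$ has measure at least $C(E/F)>0$.

Suppose $g|D$ is not free over $F$. Then, for a non-null set of $x\in D$, the edge indexed by $x$ lies on a cycle. Identify $X$ with $[0,1]$. For each such $x$, some rational interval contains $x$ and none of the finitely many other indices on its cycle. Hence, for some rational interval $I$, the set
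\[
B=\{x\in D\cap I:(x,gx)\in F\vee E_{g|(D\setminus I)}\}
\]
is non-null. But $D_{n+1}\setminus B$ contains $D\setminus I$, so it is spanning. Thus $\mu(B)\le2^{-n}$ for every $n$, a contradiction.
\end{proof}

The use of the conjugates $S^kUS^{-k}$ in the next proof is taken from \cite{D}.

\begin{lemma}\label{amplify}
Suppose $F$ is ergodic and some $\varphi\in[[E]]$ with non-null domain is free over $F$. Then $F\perp E_T$ for some ergodic $T\in[E]$.
\end{lemma}

\begin{proof}
Shrink $D=\dom\varphi$ so that $\mu(D)=1/n$ for an integer $n$. Compose $\varphi$ with an element of $[F]$ carrying $\varphi(D)$ onto $D$. This gives $S\in[E|D]$ and does not change the multigraph. Put $R=F|D$. By Lemma~\ref{forest}, $S$ is aperiodic and $R\perp E_S$.

Choose an ergodic $U\in[R]$, and put $U_k=S^kUS^{-k}$ for $1\le k\le n$. A nontrivial reduced word in the $U_k$ has the form
\[
S^{k_1}U^{a_1}S^{k_2-k_1}U^{a_2}\cdots U^{a_r}S^{-k_r},
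\]
with all exponents nonzero. Let $\Lambda=\langle U_1,\dots,U_n\rangle$. A fixed point of such a word, or an alternating cycle for $R$ and $E_\Lambda$, would expand into an alternating cycle for $R$ and $E_S$. Hence $\Lambda$ is free on the $U_k$, acts freely, and satisfies $R\perp E_\Lambda$. The elements $W_1=U_1$ and $W_k=U_kU_{k-1}^{-1}$ for $k\geq2$ form another basis of $\Lambda$. By Lemma~\ref{forest}, this family is free over $R$.

Choose $\theta_1,\dots,\theta_n\in[[F]]$ with domain $D$ whose ranges partition $X$, and put $\theta_{n+1}=\theta_1$. Define $T\in[E]$ by
\[
T(\theta_kx)=\theta_{k+1}W_kx\qquad(x\in D,\ 1\le k\le n).
\]
The multigraph $T/F$ is isomorphic to $\{W_1,\dots,W_n\}/R$, so $F\perp E_T$. The map $T$ permutes the sets $\theta_kD$ cyclically, and $T^n\theta_1=\theta_1U_n$. Since $U_n$ is ergodic, so is $T$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{criterion}]
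By (S2), $F_n$ has a complete section $B$ with $\mu(B)<C(E/F_n)$. Adjoining an ergodic element of $[E|B]$ gives an ergodic $F_n'\supseteq F_n$ with
\[
C(E/F_n')\ge C(E/F_n)-\mu(B)>0.
\]
Lemmas~\ref{deletion} and~\ref{amplify} give an ergodic $T_n\in[E]$ with $F_n\perp E_{T_n}$. By (S4) we may assume that $E_n=\bigcap_{m\ge n}F_m$ increases to $E$. This exhaustion is strongly increasing.

Rich ergodicity follows as in \eqref{eq:K}. For $F\in\cS(E)$, the relation $(F\cap E_n)\vee E_{T_n}$ is ergodic, and by freeness its intersection with $E_n$ is $F\cap E_n$. So it converges to $F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}(a)]
Let $g_0,g_1,\ldots\in[E]$ generate $E$, with $g_0$ ergodic. The relations $F_n=E_{\{g_0,\dots,g_n\}}$ are ergodic, have finite cost, and increase to $E$. Hence $C(E/F_n)=\infty$, and Proposition~\ref{criterion} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}(b)]
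By (a), we may assume that $c=C(E)$ is finite. Fix $K\subseteq E$ with $M(K)<\infty$, and $\varepsilon>0$. By Proposition~\ref{criterion}, it suffices to find an ergodic $F$ with $C(F)<c$ and $M(K\setminus F)<2\varepsilon$.

Choose $N$ so large that $M(K\cap(A\times X))<\varepsilon$ whenever $\mu(A)=1/N$. Put $\delta=(c-1)/(2N)$. Let $G$ be a Borel graph generating $E$ with $C(G)=M(G)/2<c+\delta$. Take $R_n$ as in (S3), and put $G_n=G\cap R_n$. Since $G_n\uparrow G$, we can fix $n$ with
\[
C(G_n)>c-\delta,\qquad M(K\setminus E_{G_n})<\varepsilon.
\]
Partition $X$ into $N$ sets of measure $1/N$ that are $R_n$-invariant. For one of them, say $A$, the graph $G_n\cap(A\times A)$ has cost greater than $(c-\delta)/N$ with respect to $\mu$. Delete this graph from $G$, and insert the graph of an ergodic element of $[E|A]$. Let $F$ be the relation generated by the result. Then
\[
C(F)<c+\delta-\frac{c-\delta}{N}+\frac1N\le c+2\delta-\frac{c-1}{N}=c.
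\]
A shortest $G$-path from a point to $A$ uses no deleted edge. So $A$ is a complete section for $F$, and $F$ is ergodic. Finally, $F$ contains $E_{G_n}|(X\setminus A)$, so $M(K\setminus F)<2\varepsilon$.
\end{proof}

For (c) we need a lower bound on relative cost. Its proof is a relative form of the dimension argument of \cite{G02}.

\begin{lemma}\label{dimension}
If $\varphi$ is free over $F$ and $E=F\vee E_\varphi$, then $C(E/F)\ge\mu(\dom\varphi)$.
\end{lemma}

\begin{proof}
Put $D=\dom\varphi$. On each $E$-class $O$, the multigraph $\varphi/F$ is an oriented tree with edges indexed by $D\cap O$. For $x,y\in O$, let $b(x,y)\in\ell^2(D\cap O)$ be the signed indicator of the geodesic from $[x]_F$ to $[y]_F$. Then
\[
b(x,z)=b(x,y)+b(y,z),\qquad b|F=0,\qquad b(x,\varphi x)=\delta_x.
\]
Suppose $F\vee E_\Psi=E$. Then the vectors $b(x,\psi x)$, for $\psi\in\Psi$ and $x\in O\cap\dom\psi$, span a dense subspace of $\ell^2(D\cap O)$.

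After cutting the domains into countably many pieces, we may assume that for each $\psi$ we have $b(x,\psi x)=\sum_{k=1}^r\pm\delta_{\theta_kx}$, where $r$, the signs and $\theta_k\in[E]$ do not depend on $x$. So $\delta_x\mapsto1_{\dom\psi}(x)\,b(x,\psi x)$ defines an element $a_\psi$ of the tracial von Neumann algebra of $E$. Its right support is at most $1_{\dom\psi}$, and the left supports of the $a_\psi$ have join $1_D$. Left and right supports have equal trace, so $\mu(D)\le C(\Psi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}(c)]
The hyperfinite case is \cite[Proposition 11.7]{K}. So assume that $E=\mathop{*}_iE_i$ is not hyperfinite and, by (a), has finite cost. We first find a non-null $Y$, an aperiodic $R\in\cS(E|Y)$, and $\varphi\in[[E|Y]]$ with non-null domain $D$, such that
\begin{equation}\label{eq:split}
\varphi\text{ is free over }R\qquad\text{and}\qquad E|Y=R\vee E_\varphi.
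\end{equation}

Suppose all the $E_i$ have finite classes. Then $E$ is treeable, and $C(E)>1$ by (S5). By (S5) and (S6), some $E|Y$ is generated by a free action of $\F_n$ with $n\ge2$. Let $\varphi$ be the last generator, and let $R$ be generated by the others.

Otherwise, we may assume that the set $Y$ of points with infinite $E_1$-class is non-null. Put $A=E_1|Y$. Let $E'$ be generated by $E_1|(X\setminus Y)$ and the other factors, and put $B=E'|Y$. Then $E=(A\cup\Delta)*E'$. The first factor is trivial outside $Y$, so $E|Y=A*B$. Since the decomposition is essential, $B\ne\Delta$. Choose $\varphi\in[[B]]$ with non-null domain $D$ and range disjoint from $D$. With $B_0=B|(Y\setminus D)\cup\Delta$, we have $B=B_0*E_\varphi$, because each point of $D$ is a leaf of $\varphi/B_0$. By associativity of free products and Lemma~\ref{forest}, the aperiodic relation $R=A*B_0$ satisfies \eqref{eq:split}.

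Now let $\rho:X\to Y$ be a retraction. Choose non-null sets $D_n\subseteq D$ with $D_n\downarrow\varnothing$, and put
\[
F_n=\rho^*R\vee E_{\varphi|(D\setminus D_n)}.
\]
These relations are aperiodic and increase to $E$. The multigraph $(\varphi|D_n)/F_n$ is obtained by contracting edges of the forest $\varphi/R$, so it is a forest. Lemma~\ref{dimension} gives $C(E/F_n)\ge\mu(D_n)>0$, and Proposition~\ref{criterion} applies.
\end{proof}

\begin{corollary}
Let $\Gamma$ be a countable group. If $\Gamma$ is a free product of two nontrivial groups, or if $\beta_1^{(2)}(\Gamma)=\infty$, then all its free ergodic actions are richly ergodic. If $\beta_1^{(2)}(\Gamma)>0$, then some free ergodic action is richly ergodic.
\end{corollary}

\begin{proof}
A factor $\Lambda$ of a nontrivial free product has infinite index. If $B$ is non-null, two of its translates by coset representatives overlap, so $\mu(B\cap\gamma B)>0$ for some $\gamma\notin\Lambda$. The induced decomposition is therefore essential, and (c) applies. If $\beta_1^{(2)}(\Gamma)=\infty$, use (a) and (S5).

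If $\beta_1^{(2)}(\Gamma)>0$, then $\Gamma$ does not have property (T). By \cite{CW} it has an ergodic action that is not strongly ergodic. Apply (b) to the product of this action with a Bernoulli shift.
\end{proof}

\section{Dense orbits: proof of Theorem \ref{B}}

\begin{lemma}\label{aperiodic}
The aperiodic subrelations are dense in $\cS(E)$.
\end{lemma}

\begin{proof}
Fix $F$ and a symmetric $K\subseteq E$ with $M(K)<\infty$. Let $D$ be a transversal for the finite $F$-classes. Join distinct $d,d'\in D$ if $K$ meets $[d]_F\times[d']_F$. This graph is locally finite, so $D$ has a partition into countably many independent Borel sets $D_j$ \cite{KST}. The relation $F'$ generated by $F$ and the $E|D_j$ is aperiodic, and $F'\cap K=F\cap K$.
\end{proof}

\begin{proof}[Proof of (i)$\Leftrightarrow$(iii)]
Restriction $\cS(E)\to\cS(E|Y)$ is continuous and onto, and it preserves ergodicity. This gives (i)$\Rightarrow$(iii).

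For the converse we may therefore shrink $Y$ so that $\mu(Y)=1/m$. Let $F\in\cS(E)$ be aperiodic. By (S2), there is a retraction $\rho:X\to Y'$ with $\mu(Y')=1/m$ and $\rho(x)\,F\,x$. Thus $F=\rho^*(F|Y')$. Since $E|Y'\cong E|Y$, the relation $F|Y'$ is a limit of ergodic relations. Their pullbacks are ergodic and converge to $F$. Lemma~\ref{aperiodic} finishes the proof.
\end{proof}

\begin{proof}[Proof of (i)$\Rightarrow$(ii)]
Let $\widetilde E$ be the product of $E$ with the full relation on $\{0,1\}$. It is richly ergodic by (iii)$\Rightarrow$(i). So, given nonempty open sets $V_0,V_1\subseteq\cS(E)$, there is an ergodic $H\subseteq\widetilde E$ whose restriction $H_i$ to $X\times\{i\}$ lies in $V_i$ for $i=0,1$. By (S1) there is $g\in[E]$ with $(x,0)\,H\,(gx,1)$ for all $x$. Then $H_0=g^*H_1$. The action is thus topologically transitive, and the Baire category theorem gives a dense orbit.
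\end{proof}

The remaining implication needs three lemmas. For real $f\in L^\infty(X)$, put
\[
d_F(f)=\Bigl\|P_Ff-\int f\,d\mu\Bigr\|_1.
\]
This is a seminorm bounded by $2\|f\|_1$. It vanishes identically exactly when $F$ is ergodic.

\begin{lemma}\label{usc}
If $F_n\to F$, then $d_{F_n}(f-P_Ff)\to0$. Consequently $F\mapsto d_F(f)$ is upper semicontinuous.
\end{lemma}

\begin{proof}
The function $f-P_Ff$ is an $L^2$-limit of finite sums of functions $h-h\circ T$, with $h\in L^\infty$ and $T\in[F]$. For every $F_n$-invariant set $A$,
\[
\Bigl|\int_A(h-h\circ T)\,d\mu\Bigr|\le\|h\|_\infty\,\mu\{x:(x,Tx)\notin F_n\}.
\]
The right side tends to $0$ and does not depend on $A$. This proves the first assertion. The second follows because $d_{F_n}(P_Ff)\le d_F(f)$.
\end{proof}

\begin{lemma}\label{restrictdense}
If $\cS(E)$ has a dense $[E]$-orbit and $\mu(Y)=1/m$, then $\cS(E|Y)$ has a dense $[E|Y]$-orbit.
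\end{lemma}

\begin{proof}
Let $H$ have a dense orbit. The distribution of class sizes is a conjugacy invariant, and some conjugates of $H$ converge to $E$. So $H$ is aperiodic. By (S1) and (S2), we may conjugate $H$ so that $P_H1_Y=1/m$. We show that $H|Y$ has a dense orbit.

Let $R\in\cS(E|Y)$. Take an $m$-to-one retraction $\rho:X\to Y$ and put $F=\rho^*R$. Then $F|Y=R$ and $d_F(1_Y)=0$. Choose $g_n\in[E]$ with $H_n=g_n^*H\to F$, and put $Y_n=g_n^{-1}Y$. We have $P_{H_n}1_{Y_n}=1/m$, and $P_{H_n}1_Y\to1/m$ in $L^1$ by Lemma~\ref{usc}.

Let $\psi_n\in[[H_n]]$ be maximal with domain in $Y$ and range in $Y_n$. The $H_n$-saturation $A_n$ of $Y\setminus\dom\psi_n$ is disjoint from $Y_n\setminus\ran\psi_n$. Hence
\[
\mu(Y\setminus\dom\psi_n)=\mu(A_n\cap Y)-\mu(A_n\cap Y_n)\longrightarrow0.
\]
Extend $g_n\psi_n$ to $k_n\in[E|Y]$. Then $k_n^*(H|Y)$ agrees with $H_n$ on $\dom\psi_n$, so it converges to $R$.
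\end{proof}

\begin{lemma}\label{symmetric}
Suppose that $\cS(E)$ has a dense orbit and $E$ is not strongly ergodic. For every $m$, there are $H\in\cS(E)$ with a dense orbit and $s\in[E]$ such that $s^*H=H$ and the points $x,sx,\dots,s^{m-1}x$ are pairwise $H$-inequivalent for almost every $x$.
\end{lemma}

\begin{proof}
Identify $X$ with $Y\times\Z/m\Z$ so that $E$ is the product of $E|Y$ with the full relation. Put $s(y,l)=(y,l+1)$. By Lemma~\ref{restrictdense}, some subrelation of $E|Y$ has a dense orbit. Let $H$ be the disjoint union of copies of it, one on each level.

We can conjugate separately on each level. So the orbit closure of $H$ contains every subrelation that leaves the levels invariant. By (S1), it contains every subrelation with an invariant partition into $m$ sets of equal measure. These subrelations are dense, since $F\cap R_n\uparrow F$ for $R_n$ as in (S3).
\end{proof}

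\begin{proof}[Proof of (ii)$\Rightarrow$(i)]
Suppose first that $E$ is strongly ergodic. Let $H$ have a dense orbit, and choose $g_n$ with $g_n^*H\to E$. If $A$ is $H$-invariant, the sets $g_n^{-1}A$ are asymptotically invariant for $E$, so $\mu(A)\in\{0,1\}$. Thus the dense orbit consists of ergodic relations.

Now suppose that $E$ is not strongly ergodic.

\smallskip\noindent\emph{Claim. If $F$ is aperiodic and $X_1,\dots,X_k$ is a partition into non-null $F$-invariant sets, then there are $F^{(n)}\to F$ with $d_{F^{(n)}}(1_{X_j})\to0$ for each $j$.}

\smallskip
We first construct $F_j\in\cS(E)$ with
\[
F_j|X_j=F|X_j,\qquad d_{F_j}(1_{X_j})=0.
\]
Write $1/\mu(X_j)=q+t$, with $q$ an integer and $0\le t<1$. By (S2), choose $W\subseteq X_j$ with $P_F1_W=t$ on $X_j$. By (S1), there is a retraction $\rho_j:X\to X_j$ whose fibre over $x$ has $q+1_W(x)$ points. Every $F$-invariant $A\subseteq X_j$ satisfies $\mu(\rho_j^{-1}A)=\mu(A)/\mu(X_j)$. So $F_j=\rho_j^*(F|X_j)$ is as required.

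Fix $K$ with $M(K)<\infty$, and $\delta>0$. Choose $m>M(K)/\delta$, and take $H$ and $s$ from Lemma~\ref{symmetric}. By density and Lemma~\ref{usc}, there are $g_j\in[E]$ such that $H_j=g_j^*H$ satisfies
\[
M((H_j\triangle F_j)\cap K)<\delta/k,\qquad d_{H_j}(1_{X_j})<\delta.
\]
Choose $l_1,\dots,l_k\in\{0,\dots,m-1\}$ independently and uniformly at random. Define $\rho=s^{l_j}g_j$ on $X_j$, and put $F'=\rho^*H$. Then $F'|X_j=H_j|X_j$ for every choice. Two points in different pieces $X_i,X_j$ are $F'$-related with probability at most $1/m$. So, for some choice, the pairs of $F'\cap K$ joining different pieces have measure less than $\delta$. Fix that choice. Then
\[
M((F'\triangle F)\cap K)<2\delta.
\]

Let $A$ be $F'$-invariant, and write $A=\rho^{-1}A_0$ with $A_0$ invariant under $H$. On $X_j$, the set $A$ agrees with $(s^{l_j}g_j)^{-1}A_0$, which is $H_j$-invariant and has measure $\mu(A_0)$. Therefore
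\[
|\mu(A\cap X_j)-\mu(A_0)\mu(X_j)|\le\delta.
\]
Summing over $j$ gives $|\mu(A)-\mu(A_0)|\le k\delta$. Hence $|\mu(A\cap X_j)-\mu(A)\mu(X_j)|\le(k+1)\delta$. As $A$ was arbitrary, $d_{F'}(1_{X_j})\le2(k+1)\delta$. This proves the claim.

\smallskip
Fix a real $f\in L^\infty$ and $\eta>0$. The set $O=\{F:d_F(f)<\eta\}$ is open by Lemma~\ref{usc}. Given an aperiodic $F$, choose an $F$-invariant simple function $f_0$ with $\|P_Ff-f_0\|_1<\eta/2$. Apply the claim to its level sets. Then
\[
d_{F^{(n)}}(f)\le d_{F^{(n)}}(f-P_Ff)+2\|P_Ff-f_0\|_1+d_{F^{(n)}}(f_0)<\eta
\]
for large $n$. By Lemma~\ref{aperiodic}, $O$ is dense. Intersect these sets over rational $\eta>0$ and a countable $L^1$-dense family of functions $f$. The result is a dense set of ergodic relations.
\end{proof}

\section{Sharpness: proof of Theorem \ref{C}}

Put $z_1=z_2=z_3=u$, $z_4=z_5=z_6=v$ and $w_i=a_i^{-1}z_ia_i$. Define
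\[
\Gamma=\bigl\langle a_1,\dots,a_6,t,u,v\ \big|\ [a_i,t]=1\ (1\le i\le6),\ \ w_6w_5\cdots w_1=1\bigr\rangle.
\]
Killing $u$ and $v$ retracts $\Gamma$ onto $\Lambda=\langle a_1,\dots,a_6,t\rangle\cong\F_6\times\Z$. The presentation complex has Euler characteristic $1-9+7=-1$ and $\Gamma$ is infinite, so $\beta_1^{(2)}(\Gamma)\ge1$.

Let $X=\{0,1\}^\Gamma$ with the uniform product measure and the action $(\gamma x)_{\gamma h}=x_h$. Let $E$ be its orbit relation. Then $2\le C(E)\le9$. By (S7), $E_\Lambda$ is ergodic and non-approximable.

We show that a proper subrelation containing $E_\Lambda$ must omit a definite proportion of the $u$- and $v$-edges. The last relator acts as a parity check, as in the expander codes of Sipser and Spielman \cite{SS}. The approach was suggested by Fr\k{a}czyk's work on sparse factors of i.i.d.\ \cite{F}. Entropy inequalities are applied to a different problem about cost in \cite{BGV}.

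Put $g_i=a_iw_{i-1}\cdots w_1$ for $1\le i\le6$. The following inequality is an instance of the method of Cs\'oka, Harangi and Vir\'ag \cite{CHV}, and we include the proof. Here $\Ent$ is Shannon entropy, with natural logarithms.

\begin{lemma}\label{entropy}
Let $\xi_u,\xi_v:X\to\{0,1\}$ be measurable, and put $\Xi=(\xi_{z_i}\circ g_i)_{i=1}^6$. Then
\[
\Ent(\Xi)\ge2\bigl(\Ent(\xi_u)+\Ent(\xi_v)\bigr).
\]
\end{lemma}

\begin{proof}
Form a bipartite multigraph with sides $\Gamma$ and $\Gamma\times\{u,v\}$, joining $h$ to $(g_ih,z_i)$ by an edge labelled $i$. The edges at any vertex have distinct labels. A cycle would therefore give a relation
\[
g_{j_n}^{-1}g_{i_n}\cdots g_{j_1}^{-1}g_{i_1}=1,\qquad i_k\ne j_k,\quad j_k\ne i_{k+1}.
\]
The homomorphism $\Gamma\to\F_6$ killing $t,u,v$ sends $g_i$ to $a_i$. It sends the left side to a nonempty reduced word, which is impossible. So the multigraph is a forest.

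Each vertex of $\Gamma\times\{u,v\}$ has degree $3$. If $W$ is a finite set of such vertices, with neighbourhood $N(W)$, then counting edges in a forest gives $3|W|\le|W|+|N(W)|$. Thus $|N(W)|\ge2|W|$. Integrating this over superlevel sets gives
\begin{equation}\label{eq:expansion}
\sum_{h\in\Gamma}\max_i\alpha(g_ih,z_i)\ge2\sum_{h\in\Gamma}\bigl(\alpha(h,u)+\alpha(h,v)\bigr)
\end{equation}
for every finitely supported $\alpha:\Gamma\times\{u,v\}\to[0,\infty)$.

Both sides of the lemma are continuous under convergence in measure. So we may assume that $\xi_u$ and $\xi_v$ depend on finitely many coordinates. For a finite-valued function $\xi$ of the coordinates in a finite set $Q$, let $\prec$ be a uniformly random linear order on $Q$, and put
\[
J_\xi(h)=\mathbb E_\prec\, I\bigl(\xi;x_h\mid(x_{h'})_{h'\prec h}\bigr)\quad(h\in Q),\qquad J_\xi(h)=0\quad(h\notin Q).
\]
Here $I$ is conditional mutual information. The coordinates are independent, so enlarging $Q$ does not change $J_\xi$. The chain rule gives $\sum_hJ_\xi(h)=\Ent(\xi)$. If $\xi$ is a function of $\xi'$, then $0\le J_\xi\le J_{\xi'}$. Also $J_{\xi\circ g}(h)=J_\xi(gh)$. Hence
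\[
\Ent(\Xi)=\sum_hJ_\Xi(h)\ge\sum_h\max_iJ_{\xi_{z_i}}(g_ih).
\]
Now apply \eqref{eq:expansion} with $\alpha(h,z)=J_{\xi_z}(h)$.
\end{proof}

\begin{lemma}\label{gap}
Suppose $E_\Lambda\subseteq F\subsetneq E$, and put $A_z=\{x:(x,zx)\notin F\}$ for $z\in\{u,v\}$. Then $p=\mu(A_u)+\mu(A_v)>10^{-7}$.
\end{lemma}

\begin{proof}
We have $p>0$ because $F\ne E$. Put $\xi_z=1_{A_z}$, and define $\Xi$ as in Lemma~\ref{entropy}.

For $x\in X$, let $y_0=x$ and $y_i=w_iy_{i-1}$, so that $y_6=y_0$. We have $g_ix=a_iy_{i-1}$ and $z_ig_ix=a_iy_i$. Since $E_\Lambda\subseteq F$, it follows that $y_{i-1}\,F\,y_i$ if and only if $g_ix\notin A_{z_i}$. If five steps of this closed walk lie in $F$, so does the sixth. Thus $\Xi(x)$ never has exactly one nonzero entry.

The expected number of nonzero entries is $3p$. So $q=\mu(\Xi\ne0)$ satisfies $0<q\le3p/2$. Since $\Xi$ takes at most $64$ values,
\[
\Ent(\Xi)\le q\log\frac{64e}{q}\le\frac{3p}{2}\log\frac{128e}{3p}.
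\]
The second inequality holds because $q\mapsto q\log(64e/q)$ increases on $(0,64]$. On the other hand, $\Ent(\xi_z)\ge\mu(A_z)\log(1/p)$, so Lemma~\ref{entropy} gives $\Ent(\Xi)\ge2p\log(1/p)$. Comparing the two bounds gives $\log(1/p)\le3\log(128e/3)$, and hence $p>10^{-7}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
We use the ``window trick'' of \cite{GTD}. Let $E_n\uparrow E$. Since $E_\Lambda$ is non-approximable, there is a non-null $B$ with $E_\Lambda|B\subseteq E_n$ for all large $n$. Choose a retraction $\rho:X\to B$ with $\rho(x)\,E_\Lambda\,x$. The relations $F_n=\rho^*(E_n|B)$ increase to $E$ and eventually contain $E_\Lambda$. By Lemma~\ref{gap}, $F_n=E$ for large $n$. Then $E_n|B=F_n|B=E|B$. So $E$ is non-approximable, and by \eqref{eq:K} it is not richly ergodic.

Take products of $E$ with full relations on finite sets, and restrict them to non-null sets. By (S5), the resulting relations realize every cost in $(1,\infty)$. None is richly ergodic, by Theorem~\ref{B}. They are therefore strongly ergodic, by Theorem~\ref{A}(b).
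\end{proof}

\section{Dai's questions: proof of Theorem \ref{D}}

Let $R$ be the orbit relation of a Bernoulli shift of $\F_2\times\Z$ on $(Y,\nu)$. It is non-approximable by (S7), and it is not hyperfinite. Let $S\subsetneq R$ be the orbit relation of $\F_2$, which is strongly ergodic.

For a standard probability space $Z$, a subrelation $F$ of $R\times\Delta_Z$ is the same as a measurable field $z\mapsto F_z\in\cS(R)$. By Fubini's theorem, convergence of such subrelations is convergence in measure of the fields.

\begin{lemma}\label{fibres}
Let $N=R\times\Delta_Z$ and $F_n\uparrow N$. Then $N|B\subseteq F_n$ for some $n$ and some non-null $B\subseteq Y\times Z$.
\end{lemma}

\begin{proof}
For almost every $z$ we have $F_{n,z}\uparrow R$. So, for some $n$, the Borel set
\[
\{(z,A)\in Z\times\operatorname{MAlg}(Y):\nu(A)>0,\ R|A\subseteq F_{n,z}\}
\]
has non-null projection to $Z$. The Jankov--von Neumann theorem gives a measurable choice $z\mapsto A_z$ on this projection. Let $B$ be a Borel set with these fibres, modulo null sets.
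\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}(1)]
Let $R_0$ be the ergodic hyperfinite relation on $Z$. Put $E=R\times R_0$ and $N=R\times\Delta_Z$. The relation $E$ is ergodic and not hyperfinite. It is exhausted by the products of $R$ with finite subrelations of $R_0$. These have nonatomic algebras of invariant sets, so they are not ergodic on any non-null set. Hence $E$ is approximable and not strongly ergodic. We show that $E$ is not richly ergodic; Theorem~\ref{A} then forces $C(E)=1$.

Partition $Z$ into non-null sets $Z_1,Z_2$. Let $F\subseteq N$ have fibre $R$ over $Z_1$ and fibre $S$ over $Z_2$. Suppose that ergodic relations $F_n\in\cS(E)$ converge to $F$. Write $F_{n,z}$ for the fibres of $F_n\cap N$. Passing to a subsequence, we may assume that $F_{n,z}\to S$ for almost every $z\in Z_2$. By (S4) and Lemma~\ref{fibres}, we may also assume that $N|B\subseteq F_n$ for all $n$, for some non-null $B\subseteq Y\times Z_1$.

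The relation $E$ is generated by a countable group of product maps $\gamma$, each of which preserves $N$. Put $B_{n,\gamma}=\{p\in B:\gamma p\,F_n\,p\}$. Then $N|\gamma B_{n,\gamma}\subseteq F_n$. Indeed, if $p,p'\in B_{n,\gamma}$ and $\gamma p\,N\,\gamma p'$, then $p\,N\,p'$, so $\gamma p\,F_n\,p\,F_n\,p'\,F_n\,\gamma p'$. Since $F_n$ is ergodic, the sets $\gamma B_{n,\gamma}$ cover $Y\times Z$.

Fix a typical $z\in Z_2$. For every $n$, the space $Y$ is covered by countably many sets on which $F_{n,z}$ agrees with $R$. This property of a set passes to its $F_{n,z}$-saturation. So $Y$ has a countable partition into $F_{n,z}$-invariant pieces, on each of which $F_{n,z}$ agrees with $R$.

The measure of the largest piece tends to $1$. Otherwise, along a subsequence, suitable unions of pieces would have measures bounded away from $0$ and $1$. They would be asymptotically invariant for $S$, contradicting strong ergodicity. It follows that $F_{n,z}\to R$, which contradicts $F_{n,z}\to S$.
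\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}(2)]
For a relation $Q$ on a probability space $V$, let $Q^{\wr}$ be the relation on $V^\N$ generated by finitely supported permutations of the coordinates and by $Q$-moves in a single coordinate. It is ergodic by the Hewitt--Savage zero--one law.

Put $E=R^\wr$ on $X=Y^\N$. Let $N_i\subseteq E$ consist of the $R$-moves in coordinate $i$. Since $N_0=R\times\Delta$ is not hyperfinite, neither is $E$.

\smallskip\noindent\emph{$E$ is richly ergodic.}
Let $W_n$ be the relation on $Y^n$ generated by permutations of coordinates and $R$-moves. Then $E_n=W_n\times\Delta$ increases to $E$, so $\bigcup_k\cS(E_k)$ is dense in $\cS(E)$. A subrelation of $E_k$ is a measurable field of subrelations of $W_k$, indexed by the remaining coordinates. Such a field is a limit in measure of fields depending on finitely many coordinates. So it suffices to approximate a relation of the form $F=Q\times\Delta$, where $Q\in\cS(W_n)$ for some $n$.

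For all large $n$ we can write $F=Q_n\times\Delta$ with $Q_n\in\cS(W_n)$. Identify $X$ with $(Y^n)^\N$ by grouping the coordinates into blocks. Then $Q_n^\wr$ is an ergodic subrelation of $E$. Almost surely, distinct blocks of a point are $W_n$-inequivalent. So if $(x,x')\in Q_n^\wr\cap E_n$, the block permutation relating $x$ to $x'$ fixes the first block, and $(x,x')\in F$. Thus $Q_n^\wr\cap E_n=F$, and $Q_n^\wr\to F$.

\smallskip\noindent\emph{$E$ has no strongly increasing exhaustion.}
By Lemma~\ref{fibres}, every exhaustion of $E$ has a stage $F$ containing $N_0|B$ for some non-null $B$. Suppose $F\perp E_T$ with $T\in[E]$ ergodic. By Poincar\'e recurrence, there are $k\ge1$ and a non-null $B'\subseteq B$ with $A=T^kB'\subseteq B$. After shrinking $B'$, we may assume that $T^k$ agrees on $B'$ with a single map composed of a permutation of coordinates and coordinatewise elements of $\F_2\times\Z$. This map carries $N_0$ onto some $N_i$. So, with $F'=(T^k\times T^k)(F)$,
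\[
N_0|A\subseteq F,\qquad N_i|A\subseteq F'.
\]
An alternating cycle for $F$ and $F'$ would expand into one for $F$ and $E_T$. Hence $N_0|A\perp N_i|A$.

This is impossible if $i=0$, since $N_0|A$ is aperiodic. If $i\ne0$, let $a$ and $b$ apply a fixed aperiodic element of $[R]$ in coordinates $0$ and $i$ respectively. These maps commute. By recurrence, $A'=A\cap a^{-p}A$ is non-null for some $p\ge1$, and $A'\cap b^{-q}A'$ is non-null for some $q\ge1$. For $x$ in the latter set,
\[
x,\quad a^px,\quad a^pb^qx,\quad b^qx,\quad x
\]
is an alternating cycle inside $A$. This is a contradiction.
\end{proof}

\end{document}
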